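\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\def\B{\mathbb B}
\def\R{\mathbb R}
\def\W{\mathbb W}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\N{\mathcal N}

\title{Estimating a Monotone Trend:\\ Necessary and Sufficient Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limit theorems for the isotonic estimator of a trend observed with stationary errors have rested on an invariance principle and a maximal inequality. We determine exactly what is needed. For strongly mixing errors, the rescaled convex minorant has its usual Brownian limit if and only if the normalized partial sum and the normalized running minimum have their classical limits. No mixing rate and no moments are required. For general stationary errors, with long memory allowed, we again give necessary and sufficient conditions. The invariance principle alone yields Chernoff's distribution along sample sizes of logarithmic density one, and along all sample sizes under a sharp $\log\log$ integral test. It is not sufficient in general, even for bounded errors whose partial sums have asymptotically linear variance. Conditional versions are included.
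\end{abstract}

\section{Introduction}

Suppose that we observe
$$
 y_k=\phi(k/n)+X_k,\qquad k=1,\ldots,n,
$$
where $\phi$ is nondecreasing on $[0,1]$ and $\ldots,X_{-1},X_0,X_1,\ldots$ is strictly stationary. The least squares estimator of $\phi(k/n)$ under the order restriction is
\begin{equation}\label{eq:maxmin}
 \tilde\mu_k=\max_{1\le i\le k}\ \min_{k\le j\le n}\frac{y_i+\cdots+y_j}{j-i+1}.
\end{equation}
Let $Y_n$ be the polygon with vertices $Y_n(k/n)=(y_1+\cdots+y_k)/n$, $0\le k\le n$. Then $\tilde\mu_k$ is the left slope at $k/n$ of the greatest convex minorant of $Y_n$ \cite{RWD}. Define $S_k$ for all integers by $S_0=0$ and $S_k-S_{k-1}=X_k$, and put $\F_k=\sigma\{X_j:j\le k\}$.

For independent errors the estimator converges at rate $n^{1/3}$ to Chernoff's distribution \cite{Br}. Anevski and H\"ossjer \cite{AH} gave a general scheme for dependent errors, and verified its assumptions under mixing rates and for functions of Gaussian sequences. Zhao and Woodroofe \cite[Theorem 1]{ZW} proved that the locally rescaled minorant converges to the minorant of Brownian motion plus a parabola. Their theorem holds at interior points and near the boundary, and conditionally given $\F_0$. It assumes (with ergodicity understood) that the errors are centered and square integrable, and that
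\begin{equation}\label{eq:MW}
 \sum_{n\ge1}n^{-3/2}\|E(S_n|\F_0)\|_2<\infty .
\end{equation}
Dedecker, Merlev\`ede and Peligrad \cite{DMP} treated linear processes with short or long memory, and Bagchi, Banerjee and Stoev \cite{BBS} constructed confidence intervals under (\ref{eq:MW}) and under long memory. As is pointed out in \cite[Section 4]{DMP}, the method has two ingredients: an invariance principle, and a moment inequality for $\max_{k\le n}|S_k|$. It is natural to ask whether the second can be dropped and whether the first is necessary.

Both questions are answered here. The answer is simplest for strongly mixing errors. For these, the convergence of minorants asserted in \cite[Theorem 1]{ZW} holds \emph{if and only if}
\begin{equation}\label{eq:EK}
 \frac{S_n}{\sqrt n}\Rightarrow\sigma\B(1)\qquad\text{and}\qquad
 \frac1{\sqrt n}\min_{0\le k\le n}S_k\Rightarrow-\sigma|\B(1)|,
\end{equation}
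where $\B$ is a standard Brownian motion. These are the central limit theorem and the Erd\H os--Kac theorem \cite{EK}. Together they are strictly weaker than the invariance principle.

For arbitrary stationary errors, Theorem \ref{thm:iff} gives necessary and sufficient conditions: a one-sided invariance principle and a tail condition. Given the first, the second is equivalent to the estimator having the right rate at a single point of a single trend. Theorem \ref{thm:tail} shows that the tail condition is automatic under strong mixing, and also under a $\log\log$ integral test. It shows further that the condition can always be dropped at the cost of a set of sample sizes of logarithmic density zero. Theorem \ref{thm:ex} shows that the integral test is best possible; in particular, the invariance principle by itself does not imply even the rate $n^{1/3}$. The first two theorems allow regularly varying normalizations and self-similar limits, so they cover long memory too. Necessity always refers to convergence of the minorant as a process; we do not claim it for the limit law at one point alone.

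The sufficiency part of Theorem \ref{thm:iff} follows the truncation scheme of \cite{PR,AH,ZW}, and our tail condition is a relative of Assumption A3 of \cite{AH}. The one-sided convergence that we use is a form of epi-convergence in distribution \cite{Kn}. To our knowledge, the necessity part and Theorems \ref{thm:tail} and \ref{thm:ex} are new.

Section \ref{sec:prelim} sets up the one-sided and conditional modes of convergence. Section \ref{sec:ad} contains the limit theorems, and Section \ref{sec:ex} the examples showing that they are sharp.

\section{Preliminaries}\label{sec:prelim}

\emph{Scaling.}\quad Neither moments nor ergodicity are assumed. Let $d$ be regularly varying with index $H\in(0,1)$. After passing to an asymptotically equivalent function, we may suppose that $d$ is continuous and nondecreasing on $[1,\infty)$, that $d(1)=1$, and that
\begin{equation}\label{eq:d}
 d(\lambda u)\le\lambda d(u),\qquad \lambda,u\ge1.
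\end{equation}
Define $m=m_n$ by $m^2=n\,d(m)$, and put $\delta_n=m/n=d(m)/m$. Then $m_n\to\infty$, $\delta_n\to0$, and
\begin{equation}\label{eq:m}
 (n'/n)^{1/2}\le m_{n'}/m_n\le n'/n,\qquad n\le n'.
\end{equation}
In the classical case $d(u)=\sqrt u$, we have $m=n^{2/3}$ and $d(m)=1/\delta_n=n^{1/3}$.

Let $\W(s)$, $s\in\R$, be a continuous $H$-self-similar process with stationary increments. We suppose that $E\max_{[0,1]}|\W|<\infty$, and that $\W(1)\neq0$ almost surely on the event $\{\W\not\equiv0\}$. Examples are $\sigma\B$, with $\B$ two-sided, as well as fractional Brownian motions and Hermite processes. Since $P(\max_{|s|\le2^j}|\W(s)|>2^j)=O(2^{j(H-1)})$, the Borel--Cantelli lemma gives
\begin{equation}\label{eq:growth}
 \W(s)=O(|s|)\quad\text{as }|s|\to\infty,\quad\text{almost surely.}
\end{equation}

\medskip
\emph{Convergence from below.}\quad Let $S(u)$, $u\in\R$, interpolate the $S_k$ linearly. Our basic condition is the following.
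\begin{itemize}
\item[(L)] The finite-dimensional distributions of $S(nt)/d(n)$, $0\le t\le1$, converge to those of $\W$, and $\min_{0\le k\le n}S_k/d(n)\Rightarrow\min_{[0,1]}\W$.
\end{itemize}
It is implied by the invariance principle. For integers $k_n$ and reals $u_n\to\infty$, let
\begin{equation}\label{eq:Wn}
 \W_n(s)=\frac{S(k_n+u_ns)-S(k_n)}{d(u_n)}.
\end{equation}
If an interval is divided into $r$ equal parts, $f^r$ denotes the polygon that agrees with $f$ at the $r+1$ division points.

\begin{prop}\label{prop:below}
Suppose that (L) holds, and let $a_n\to a$ and $b_n\to b>a$. Divide $[a_n,b_n]$ into $r$ equal parts. Then the values of $\W_n$ at the division points and its minima over the parts converge jointly in distribution to the same quantities for $\W$ on $[a,b]$. Moreover, for each $\epsilon>0$,
\begin{equation}\label{eq:poly}
 \lim_{r\to\infty}\limsup_{n\to\infty}P\Big[\max_{[a_n,b_n]}(\W_n^r-\W_n)>\epsilon\Big]=0 .
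\end{equation}
\end{prop}

\begin{proof}
As $S_k/d(k)$ is stochastically bounded, an increment of $S$ over an interval of length $o(u_n)$ is $o_P(d(u_n))$. End points may therefore be rounded freely. By stationarity, regular variation and self-similarity, the finite-dimensional distributions of $\W_n$ converge to those of $\W$, also at convergent sequences of points. For the same reasons, if $M_n$ is the minimum of $\W_n$ over one part less its value at the left end of that part, then $M_n$ converges in distribution to its analogue $M$ for $\W$.

Every subsequence has a further subsequence along which the $r$ variables $M_n$ and the values $\W_n(a_n+x(b_n-a_n))$, for rational $x\in[0,1]$, converge jointly. The values converge to those of a copy of $\W$. By continuity of $\W$, the limit $M'$ of $M_n$ satisfies $M'\le M$. The two have the same distribution, so $M'=M$ almost surely. This proves the first assertion.

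On each part, $\W_n^r-\W_n$ is at most the larger end value of $\W_n$ less its minimum. In the limit this is at most the oscillation of $\W$ on the part, and (\ref{eq:poly}) follows.
\end{proof}

Put
$$
 D(u)=-\min_{|k|\le u}S_k,\qquad Q(x)=\sup_{u\ge1}P[D(u)>x\,d(u)] .
$$
Under (L), $D(u)/d(u)$ converges in distribution as $u\to\infty$, and hence $Q(x)\to0$ as $x\to\infty$.

\medskip
\emph{Strong mixing and conditional convergence.}\quad Let $\alpha(t)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\F_0$ and $B\in\sigma\{X_k:k\ge t\}$. The errors are strongly mixing if $\alpha(t)\to0$.

As in \cite{ZW}, let $\rho$ be the bounded Lipschitz metric. Say that $\xi_n$ \emph{converges conditionally} to $\xi$ if the $\rho$-distance between the conditional law of $\xi_n$ given $\F_0$ and the law of $\xi$ tends to $0$ in probability. The continuous mapping theorem carries over by passing to subsequences. So do approximation arguments, because the expected $\rho$-distance between the conditional laws of $\xi_n$ and $\xi_n'$ is at most $E\min(2,\|\xi_n-\xi_n'\|)$. For conditional statements we use:
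\begin{itemize}
\item[(C)] Either the errors are strongly mixing, or $\W=\sigma\B$ and $S_n/d(n)$ converges conditionally to $\sigma\B(1)$.
\end{itemize}
\emph{If (L) and (C) hold and $k_n/u_n\to\infty$, then the finite-dimensional distributions of $\W_n$ converge conditionally, also at convergent sequences of points.} It is enough to check that the conditional characteristic functions converge in $L^1$. Under strong mixing this follows from the inequality $E|E(g|\F_0)-Eg|\le4\alpha(t)\sup|g|$, valid for real functions $g$ of $X_t,X_{t+1},\ldots$. In the other case, condition successively on the past at the left end of each increment, beginning with the last, and use stationarity.

\section{Asymptotic distributions}\label{sec:ad}

\emph{The least squares estimator.}\quad Let $t_n=k_n/n$ with integer $k_n$. Call the pair $(\phi,\{t_n\})$ \emph{admissible} if
$$
 t_n\to t_0\in(0,1],\qquad (1-t_n)/\delta_n\to\ell\in(0,\infty],
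$$
and $\phi$ is continuously differentiable near $t_0$ with $\gamma=\phi'(t_0)>0$. For $s\in I_n=[-t_n/\delta_n,(1-t_n)/\delta_n]$ put
$$
 \Z_n(s)=\delta_n^{-2}\big[Y_n(t_n+\delta_ns)-Y_n(t_n)-\phi(t_n)\delta_ns\big],
$$
and for $s\in I=\{s\in\R:s\le\ell\}$ put $\Z(s)=\W(s)+\frac12\gamma s^2$. Write $G_Kf$ for the greatest convex minorant of $f$ on $K$, and abbreviate $G\Z_n=G_{I_n}\Z_n$ and $G\Z=G_I\Z$. The left slope of $G\Z_n$ at $0$ is
$$
 \Xi_n=\delta_n^{-1}\big[\tilde\mu_{k_n}-\phi(t_n)\big].
$$
The conclusions of interest are
\begin{gather}
 G\Z_n\Rightarrow G\Z\quad\text{in }C(J),\text{ for every compact interval }J\subset(-\infty,\ell),\label{eq:gcm}\\
 \Xi_n\Rightarrow(G\Z)'(0).\label{eq:slope}
\end{gather}

From now on $\W_n$ is given by (\ref{eq:Wn}) with $u_n=m$. Then $\Z_n=\W_n+\Psi_n$, where $\Psi_n(0)=0$ and $\Psi_n$ has left slope $[\phi(t_n+\lceil ms\rceil/n)-\phi(t_n)]/\delta_n$ at $s$. Thus $\Psi_n\ge0$, and $\Psi_n(s)\to\frac12\gamma s^2$ locally uniformly. By monotonicity and $\gamma>0$, there is a $c>0$ such that $|\phi(t)-\phi(t_n)|\ge c|t-t_n|$ on $[0,1]$ for large $n$. Hence, for some $\eta>0$ and all large $n$,
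\begin{equation}\label{eq:Psi}
 \Psi_n(s)\ge2\eta s^2-1,\qquad s\in I_n.
\end{equation}
The tail condition is the following.
\begin{itemize}
\item[(T)] The variables $\displaystyle R_n=-\frac1{d(m_n)}\min_{|k|\le n}\Big(S_k+\frac{k^2}n\Big)$ are stochastically bounded.
\end{itemize}

\begin{lem}\label{lem:local}
Given $\eta,\theta,C>0$, there is a $K_0$ with the following property. Let $f$ be continuous on a closed interval $I'\supset[a,b]$, where $|a|,|b|\le C$. Suppose that $f(a),f(b)\le C$ and that $f(s)\ge\eta s^2-C$ on $I'$. Then $G_{I'}f=G_{I'\cap[-K,K]}f$ on $[a+\theta,b-\theta]$ for every $K\ge K_0$.
\end{lem}

\begin{proof}
Let $K\ge C$ and $g=G_{I'\cap[-K,K]}f$. Then $|g|\le C$ on $[a,b]$. A support line of $g$ at $x\in[a+\theta,b-\theta]$ is therefore at most $C+2C|s-x|/\theta$ at $s$. This is less than $\eta s^2-C$ for $|s|>K_0$, if $K_0$ is large. So the line lies below $f$ on all of $I'$, and $G_{I'}f(x)\ge g(x)$. The reverse inequality is clear.
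\end{proof}

\begin{lem}\label{lem:diff}
$G\Z$ is almost surely differentiable at $0$. Consequently (\ref{eq:gcm}) implies (\ref{eq:slope}), conditionally as well as unconditionally.
\end{lem}

\begin{proof}
There is nothing to prove when $\W\equiv0$, so condition on the complement; this preserves the assumptions on $\W$. Let $p=P(\min_{[-1,1]}\W=0)$. Each $x\in[0,1]$ minimizes $\W$ over $[0,1]$ with probability at least $p$. For distinct $x$ these events are almost surely disjoint, so $p=0$.

The minorant is affine near any point at which it lies strictly below $\Z$. Thus a corner at $0$ forces $G\Z(0)=\Z(0)$, and then $\W(s)\ge-C|s|$ near $0$ for some finite $C$. On this event $h^{-H}\min_{[-h,h]}\W\to0$ as $h\to0$. These variables are all distributed as $\min_{[-1,1]}\W$, so by Fatou's lemma the event has probability at most $p=0$. Finally, the left slope at $0$ is a functional of convex functions that is continuous at those differentiable at $0$.
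\end{proof}

\begin{prop}\label{prop:suff}
Suppose that (L) holds. Let $\N$ be an infinite set of sample sizes such that $\{R_{qn}:n\in\N\}$ is stochastically bounded for each integer $q\ge1$. Then (\ref{eq:gcm}) and (\ref{eq:slope}) hold along $\N$ for every admissible pair. Under (C) they hold conditionally.
\end{prop}

\begin{proof}
Take $q\ge1/\eta$. By (\ref{eq:d}) and (\ref{eq:m}), $d(m_{qn})\le q\,d(m)$. So $\W_n(s)+\eta s^2\ge-qR'_{qn}-1$ on $I_n$, where $R'_{qn}$ is formed from the errors shifted by $k_n$, and the $1$ allows for interpolation. With (\ref{eq:Psi}),
$$
 \Z_n(s)\ge\eta s^2-qR'_{qn}-2,\qquad s\in I_n.
$$
Choose $a<b<\ell$ with $J\subset(a,b)$, and let $K_n=I_n\cap[-K,K]$. Since $\Z_n(a)$ and $\Z_n(b)$ are stochastically bounded, Lemma \ref{lem:local} gives
$$
 \lim_{K\to\infty}\limsup_{n\in\N}P[G\Z_n\ne G_{K_n}\Z_n\text{ somewhere on }J]=0 .
$$
The analogous statement for $\Z$ follows from (\ref{eq:growth}).

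Now fix a large $K$ and divide $K_n$ into $r$ equal parts. A convex function below $\Z_n$ is below $\Z_n^r$. Therefore
$$
 0\le G_{K_n}\Z_n^r-G_{K_n}\Z_n\le\max_{K_n}(\W_n^r-\W_n)+\max_{K_n}(\Psi_n^r-\Psi_n).
$$
By (\ref{eq:poly}), the right side tends to $0$ in probability as $n\to\infty$ and then $r\to\infty$. The same approximation is valid for the continuous process $\Z$. For fixed $K$ and $r$, the restriction of $G_{K_n}\Z_n^r$ to $J$ is a continuous function of the end points of $K_n$ and of $r+1$ values of $\Z_n$. It therefore converges to its analogue for $\Z$, and does so conditionally under (C). This proves (\ref{eq:gcm}), and Lemma \ref{lem:diff} gives (\ref{eq:slope}).
\end{proof}

\begin{prop}\label{prop:nec}
Let $k_n=\lfloor n/2\rfloor$.
\begin{itemize}
\item[(i)] If (\ref{eq:gcm}) holds for all admissible pairs, then (L) holds.
\item[(ii)] Suppose that (L) holds and $\phi(t)=t$. If $\Xi_n$ is stochastically bounded along a sequence of sample sizes, then so is $R_{\lfloor n/2\rfloor}$.
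\end{itemize}
\end{prop}

\begin{proof}
(i) Take $\phi(t)=\gamma t$; the process $\W_n$ does not depend on $\gamma$. Put $V_{n,\gamma}=G\Z_n-\Psi_n\le\W_n$. By hypothesis, $V_{n,\gamma}\Rightarrow V_\gamma$ locally uniformly, where $V_\gamma(x)=G\Z(x)-\frac12\gamma x^2$. Comparison with affine minorants of slope $\gamma x$ shows that
$$
 \inf_s\big[\W(s)+\tfrac12\gamma(s-x)^2\big]\le V_\gamma(x)\le\W(x).
$$
By (\ref{eq:growth}) and continuity, $V_\gamma\to\W$ locally uniformly as $\gamma\to\infty$.

Fix $s\in[0,1]$ and let $s_n=\lfloor ms\rfloor/m$. Let $\Z_n^*$ be formed at the point $t_n+\lfloor ms\rfloor/n$, which again gives an admissible pair. Since $\Z_n^*$ and $\Z_n(s_n+\cdot)$ differ by an affine function,
$$
 \W_n(s_n)-V_{n,\gamma}(s_n)=\Z_n(s_n)-G\Z_n(s_n)=-G\Z_n^*(0)\Rightarrow-V_\gamma(0).
$$
The limit tends to $0$ as $\gamma\to\infty$. By the approximation theorem \cite[Theorem 4.2]{Bi}, the values $\W_n(s_n)$, for finitely many $s$, converge jointly to the values $\W(s)$.

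Next, $\min_{[0,1]}\W_n$ is at least $\min_{[0,1]}V_{n,\gamma}$, and at most the minimum of $\W_n(s_n)$ over any finite set of $s$. Let $n\to\infty$; then let $\gamma\to\infty$ and let the finite set become dense. This gives $\min_{[0,1]}\W_n\Rightarrow\min_{[0,1]}\W$. By (\ref{eq:m}), $m_{n+1}-m_n\le1$, so $\lfloor m_n\rfloor$ runs through all positive integers. Rounding errors are negligible, and (L) follows by stationarity.

(ii) By (\ref{eq:maxmin}) and stationarity, $e_k=\tilde\mu_k-k/n$ has the distribution of
$$
 \max_{1-k\le i\le0}\ \min_{0\le j\le n-k}\Big[\frac{S_j-S_{i-1}}{j-i+1}+\frac{i+j}{2n}\Big].
$$
This expression is nondecreasing in $k$, so $e_k$ is stochastically nondecreasing in $k$. The left slope of $G\Z_n$ at $s$ equals $e_{k_n+\lceil ms\rceil}/\delta_n+\lceil ms\rceil/m$. For $b>0$, the slope at $b$ is thus stochastically at least $\Xi_n+b$, and the slope at $-b$ is stochastically at most $\Xi_n-b+1$. If $b$ is large, then with high probability, uniformly along the given sequence, the first is positive and the second negative. In that case $\Z_n$ attains its minimum in $[-b,b]$, and
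$$
 0\ge\min_{I_n}\Z_n\ge\min_{[-b,b]}\W_n .
$$
By Proposition \ref{prop:below}, $\min_{I_n}\Z_n$ is stochastically bounded. It remains to note that $d(m)\Psi_n(k/m)=k(k+1)/(2n)\le k^2/\lfloor n/2\rfloor$ and that $d(m_n)\le3d(m_{\lfloor n/2\rfloor})$.
\end{proof}

\begin{thm}\label{thm:iff}
For strictly stationary errors the following are equivalent.
\begin{itemize}
\item[(a)] The convergence (\ref{eq:gcm}) holds for every admissible pair.
\item[(b)] Conditions (L) and (T) hold.
\item[(c)] Condition (L) holds, and $\Xi_n$ is stochastically bounded when $\phi(t)=t$ and $k_n=\lfloor n/2\rfloor$.
\end{itemize}
They imply (\ref{eq:slope}). If (C) also holds, then (\ref{eq:gcm}) and (\ref{eq:slope}) hold conditionally given $\F_0$.
\end{thm}

\begin{proof}
Proposition \ref{prop:suff} shows that (b) implies (a) and the final assertions. Proposition \ref{prop:nec}(i) and Lemma \ref{lem:diff} show that (a) implies (c), and Proposition \ref{prop:nec}(ii) that (c) implies (b).
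\end{proof}

\emph{Removing the tail condition.}\quad A large dip of the partial sums at any single scale is unlikely under (L), but these probabilities need not be summable over the scales. The next lemma is our substitute for a maximal inequality. Up to an error that \emph{is} summable, it encloses a dip in a rare event that can be recognized both from the past and from the future. For $\lambda\ge2^{16}$, let $\nu(\lambda)\ge1$ be the largest integer $\nu$ with $2^{(\nu+1)^2}\le\lambda^{1/4}$.

\begin{lem}\label{lem:inv}
Let $\lambda\ge2^{16}$, and let $1\le t\le u$ with $t$ an integer. Put
$$
 B=\{D(u\lambda^{3/2})>\lambda^2d(u)\},\qquad\Omega_0=\Big\{\max_{0\le k\le t}|S_k|\le d(u)\Big\}.
$$
There are events $C^-\in\F_0$, $C^+\in\sigma\{X_k:k>t\}$ and $N$ such that
$$
 P(C^-)\le3Q(\lambda^{1/4}),\qquad P(N)\le26\,\nu(\lambda)^{-1/2},
$$
and $1_B\le1_{C^-}=1_{C^+}$ on $\Omega_0\setminus N$.
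\end{lem}

\begin{proof}
Write $\nu=\nu(\lambda)$. For $0\le j\le\nu$ let
$$
 r_j=2^{j(\nu+1)}\lceil u\lambda^{3/2}\rceil,\qquad h_j=2^{-j}\lambda^2d(u),\qquad
 F_j^{\pm}=\Big\{\min_{0\le k\le r_j}S_{\pm k}<-h_j\Big\}.
$$
By (\ref{eq:d}), $h_j/d(r_j)\ge\lambda^{1/2}2^{-(\nu+1)^2}\ge\lambda^{1/4}$. The events $F_j^\pm$ increase with $j$, so some $j<\nu$ satisfies
$$
 P(F^+_{j+1}\setminus F_j^+)+P(F^-_{j+1}\setminus F_j^-)\le2/\nu .
$$
Fix this $j$. Write $r,h,F^\pm$ for $r_j,h_j,F_j^\pm$, and $\tilde F^\pm$ for $F_{j+1}^\pm$. Let $F=F^+\cup F^-$ and $\tilde F=\tilde F^+\cup\tilde F^-$. Then $B\subset F$ and $P(F)\le Q(\lambda^{1/4})$. Let $F^{(k)}$ denote the event $F$ formed from the shifted sums $S_{k+i}-S_k$, and define $\tilde F^{(k)}$ likewise.

Suppose that $F^+$ occurs and $\tilde F^-$ does not. Then $S_v<-h$ for some $0\le v\le r$, while $S_{-k}\ge-h/2$ for $0\le k\le r_{j+1}$. Thus $S_v-S_{-k}<-h/2$. Together with the symmetric argument, this shows that
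\begin{equation}\label{eq:spread}
 F^+\setminus\tilde F^-\subset\tilde F^{(-k)},\qquad F^-\setminus\tilde F^+\subset\tilde F^{(k)},\qquad 0\le k\le r_{j+1}-r .
\end{equation}

For $q\in\{1,2,4,\ldots,2^{\nu-1}\}$ put
$$
 A^{\pm}=\frac1q\sum_{l=1}^q1_{F^{(\pm(4l-2)r)}},
$$
and define $\tilde A^\pm\ge A^\pm$ in the same way from $\tilde F$. All the shifts used here are within the range of (\ref{eq:spread}). Also, $A^-$ is $\F_0$-measurable, and $A^+$ depends only on the $X_k$ with $k>r$.

The variables $A^-$ and $A^+$ are averages over adjacent blocks of one stationary sequence of indicators. If $v_q$ is the second moment of the average of $q$ consecutive terms, the parallelogram identity gives $E(A^+-A^-)^2=4(v_q-v_{2q})$. Summing over the $\nu$ values of $q$, we find one for which $E|A^+-A^-|\le2/\sqrt\nu$. For this $q$, integration over $\theta$ yields a $\theta\in[\frac12,\frac34]$ such that
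$$
 P(\{A^+>\theta\}\,\triangle\,\{A^->\theta\})\le8/\sqrt\nu .
$$
Let $N$ be the union of this symmetric difference, the two events $\tilde F^\pm\setminus F^\pm$, and the two events $\{\tilde A^\pm-A^\pm\ge\frac14\}$. By Markov's inequality, $P(N)\le8/\sqrt\nu+2/\nu+16/\nu\le26/\sqrt\nu$.

Outside $N$, if $F^+\setminus F^-$ occurs, then $\tilde A^-=1$ by (\ref{eq:spread}). Hence $A^->\theta$, and so also $A^+>\theta$. The same conclusion holds on $F^-\setminus F^+$. Outside $N$, therefore, the events
$$
 C^-=F^-\cup\{A^->\theta\}\qquad\text{and}\qquad F^+\cup\{A^+>\theta\}
$$
coincide and contain $F$. Moreover, $P(C^-)\le3P(F)$.

Finally, let $F^*=\{\min_{t\le k\le r}(S_k-S_t)<-3h/4\}$. Since $d(u)\le h/4$, we have $1_{F^+}\le1_{F^*}\le1_{\tilde F^+}$ on $\Omega_0$. So $F^*$ and $F^+$ coincide on $\Omega_0\setminus N$, and we may take $C^+=F^*\cup\{A^+>\theta\}$.
\end{proof}

A set $\N$ of positive integers has logarithmic density one if $\sum_{n\in\N,\,n\le x}1/n\sim\log x$.

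\begin{thm}\label{thm:tail}
Suppose that (L) holds.
\begin{itemize}
\item[(i)] If the errors are strongly mixing, then (T) holds.
\item[(ii)] Condition (T) also holds if
\begin{equation}\label{eq:test}
 \int_e^\infty\frac{Q(x)}{x\log x}\,dx<\infty .
\end{equation}
\item[(iii)] With no further assumption, there is a set $\N$ of logarithmic density one such that (\ref{eq:gcm}) and (\ref{eq:slope}) hold along $\N$ for every admissible pair. Under (C) they hold conditionally.
\end{itemize}
\end{thm}

\begin{proof}
For $c>1$ let
$$
 p_n(c)=P[S_k+k^2/n<0\text{ for some }k\text{ with }cm<|k|\le n].
$$
Outside this event $R_n\le D(cm)/d(m)$, so $P(R_n>x)\le p_n(c)+Q(x/c)$. Hence (T) follows from
\begin{equation}\label{eq:goal}
 \lim_{c\to\infty}\limsup_{n\to\infty}p_n(c)=0 .
\end{equation}
Put $\lambda_i=c^{(3/2)^i}$ and $B_i=\{D(m\lambda_i^{3/2})>\lambda_i^2d(m)\}$ for $i\ge0$. If $m\lambda_i<|k|\le m\lambda_{i+1}$, then $k^2/n>\lambda_i^2d(m)$. Therefore $p_n(c)\le P(\bigcup_iB_i)$.

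(i) Apply Lemma \ref{lem:inv} with $u=m$ and $\lambda=\lambda_i$, obtaining $C_i^\pm$ and $N_i$. The event $\Omega_0$ does not depend on $i$. Let
$$
 \pi=P(\Omega_0^c)+\sum_iP(N_i).
$$
Since $\nu(\lambda_i)$ is of order $[(3/2)^i\log c]^{1/2}$, the sum is $O((\log c)^{-1/4})$, uniformly in $n$ and $t$. For fixed $t$, $P(\Omega_0^c)\to0$ as $n\to\infty$. So, taking $c$ and $t$ large and then $n$ large, we may suppose that
$$
 3Q(c^{1/4})\le\tfrac12,\qquad 2\pi+\alpha(t)<\tfrac3{16}.
$$
Let $U_j^\pm=\bigcup_{i\le j}C_i^\pm$ and $w_j=P(U_j^-)$. Then $P(U_j^+\triangle U_j^-)\le\pi$, and so
$$
 w_j-\pi\le P(U_j^-\cap U_j^+)\le w_j(w_j+\pi)+\alpha(t).
$$
Thus $w_j(1-w_j)\le2\pi+\alpha(t)<\frac3{16}$, and $w_j$ never lies in $[\frac14,\frac34]$. But $w_j$ increases from $w_{-1}=0$ in steps of at most $\frac12$. It must therefore stay below $\frac14$, whence $w_j\le\frac43[2\pi+\alpha(t)]$ for all $j$. It follows that
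$$
 p_n(c)\le\pi+\sup_jw_j\le4\pi+2\alpha(t).
$$
Letting $n\to\infty$, then $t\to\infty$, and then $c\to\infty$ proves (\ref{eq:goal}).

(ii) By (\ref{eq:d}), $P(B_i)\le Q(\lambda_i^{1/2})$. Since $Q$ is nonincreasing,
$$
 p_n(c)\le\sum_{i\ge0}Q(\lambda_i^{1/2})\le\frac1{\log(3/2)}\int_{c^{1/3}}^\infty\frac{Q(x)}{x\log x}\,dx,
$$
which gives (\ref{eq:goal}).

(iii) We first show that, for $c\ge2$ and $M\ge2$,
\begin{equation}\label{eq:logmean}
 \sum_{n\le M}\frac{p_n(c)}n\le18\,Q(\sqrt c)\log M .
\end{equation}
Let $\Lambda$ be the random set of $z\in[0,\frac32\log M]$ for which $D(e^z)>\sqrt c\,d(e^z)$. Its Lebesgue measure satisfies $E|\Lambda|\le\frac32Q(\sqrt c)\log M$. Put $x_n=\log m_n$. By (\ref{eq:m}), $1/(4n)\le x_{n+1}-x_n\le\log2$.

Suppose that the event defining $p_n(c)$ occurs at $k$, for some $n\le M$. Let $r=\log(|k|/m)>\log c$. For $x_n+r\le z\le x_n+\frac32r$, (\ref{eq:d}) gives
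$$
 D(e^z)>e^{2r}d(m)\ge e^{r/2}d(e^z)>\sqrt c\,d(e^z).
$$
Also $z\le\frac32\log|k|\le\frac32\log M$, so $z\in\Lambda$. Thus, for every $x\in[x_n,x_{n+1})$, the set $\Lambda$ fills at least one third of $[x,x_n+\frac32r]$. By the one-sided Hardy--Littlewood inequality, the set of $x$ that are left ends of an interval at least one third filled by $\Lambda$ has measure at most $3|\Lambda|$. So the sum of $1/n$ over the $n\le M$ for which the event occurs is at most $12|\Lambda|$. Taking expectations proves (\ref{eq:logmean}).

By Proposition \ref{prop:below}, $\min_{|s|\le c}[S(ms)/d(m)+s^2]\Rightarrow\min_{|s|\le c}[\W(s)+s^2]$ for each $c$. By (\ref{eq:growth}) and a diagonal argument, there are $c_n\to\infty$ such that these minima, with $c=c_n$, are stochastically bounded. Hence $R_n$ is stochastically bounded along any sequence on which $p_n(c_n)\to0$.

Since $p_n(c)$ is nonincreasing in $c$, (\ref{eq:logmean}) shows that $\sum_{n\le M}p_n(c_n)/n=o(\log M)$. The same is then true with $p_n(c_n)$ replaced by $p_{qn}(c_{qn})$, for each $q$, and so with $p_n(c_n)$ replaced by $\sum_{q\ge1}2^{-q}p_{qn}(c_{qn})$. A nonnegative sequence with logarithmic mean zero tends to zero along a set $\N$ of logarithmic density one. Proposition \ref{prop:suff} applies to this set.
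\end{proof}

\begin{cor}\label{cor:mix}
Let the errors be stationary and strongly mixing, and take $d(u)=\sqrt u$ and $\W=\sigma\B$ with $\sigma>0$. Then (\ref{eq:gcm}) holds for all admissible pairs if and only if (\ref{eq:EK}) holds. In that case, if $\phi$ is continuously differentiable near $t\in(0,1)$ and $\phi'(t)>0$, then
$$
 n^{1/3}\,\frac{\tilde\mu_{\lceil nt\rceil}-\phi(t)}{[4\sigma^2\phi'(t)]^{1/3}}\Rightarrow\mathop{\rm argmin}_{s\in\R}\,[\B(s)+s^2],
$$
and the convergence holds conditionally given $\F_0$.
\end{cor}

\begin{proof}
Deleting a fixed number of terms from each increment of $S(nt)/\sqrt n$ does not affect its limit. Under strong mixing the increments are therefore asymptotically independent, and (\ref{eq:EK}) is equivalent to (L). Apply Theorems \ref{thm:iff} and \ref{thm:tail}(i). The expression of $(G\Z)'(0)$ as a multiple of the argmin is classical; see \cite[Corollary 1]{ZW}.
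\end{proof}

Condition (\ref{eq:test}) says that the variables $D(u)/d(u)$ are stochastically dominated by a single $\zeta\ge0$ with $E\log\log(\zeta+e)<\infty$. It holds whenever $E\max_{k\le n}|S_k|^p=O(d(n)^p)$ for some $p>0$, however small. For ergodic errors, (\ref{eq:MW}) gives this bound with $p=2$ and the invariance principle \cite{PU}, as well as the conditional central limit theorem \cite{MW}. So Theorems \ref{thm:iff} and \ref{thm:tail}(ii) contain Theorem 1 of \cite{ZW}. They also apply to the linear processes of \cite[Section 4]{DMP}, for which the invariance principle and the same bound are proved there.

\section{Examples}\label{sec:ex}

Throughout this section $d(u)=\sqrt u$, the $\epsilon_k$ are independent fair signs, and $T_k$ is their two-sided partial sum process. Perturbing such a sequence by a coboundary is a familiar source of counterexamples; see \cite{GV} and its references.

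\begin{ex}[The invariance principle is not necessary]
Let $\xi_k\ge0$ be i.i.d., independent of the signs, with $x^2P(\xi_0>x)\to\infty$. The errors $X_k=\epsilon_k+\xi_k-\xi_{k-1}$ are $1$-dependent, and $S_k=T_k+\xi_k-\xi_0$. The invariance principle fails, because $\max_{k\le n}\xi_k/\sqrt n\to\infty$ in probability. On the other hand, $S_k\ge T_k-\xi_0$, and evaluating $S$ at a minimizer of $T$ shows that $\min_{0\le k\le n}S_k=\min_{0\le k\le n}T_k+O_P(1)$. So (\ref{eq:EK}) holds and Corollary \ref{cor:mix} applies, although the errors need have no moments. If $\xi_k$ is replaced by $-\xi_k$, then the first half of (\ref{eq:EK}) holds and the second fails. Thus the second half cannot be omitted.
\end{ex}

The next theorem shows that the invariance principle is not sufficient either, and that each part of Theorem \ref{thm:tail} is sharp. Strong mixing cannot be weakened to mixing in the sense of ergodic theory, the test (\ref{eq:test}) cannot be relaxed, and logarithmic density cannot be replaced by ordinary density.

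\begin{thm}\label{thm:ex}
Let $f:[1,\infty)\to(0,1]$ be nonincreasing, with $f(x)\to0$ and $\int_e^\infty f(x)(x\log x)^{-1}dx=\infty$. There is a stationary sequence, mixing in the sense of ergodic theory, with $|X_k|\le2$ and $EX_k=0$, such that:
\begin{itemize}
\item[(i)] $ES_n^2/n\to1$, and $S(nt)/\sqrt n$ converges to $\B$ in $C[0,1]$, conditionally given $\F_0$;
\item[(ii)] $Q(x)\le f(x)+O(x^{-1/10})$;
\item[(iii)] for $\phi(t)=t$ and $k_n=\lfloor n/2\rfloor$, there is a set of sample sizes of upper density one, along no infinite subset of which $\Xi_n$ is stochastically bounded.
\end{itemize}
\end{thm}

\begin{proof}
We subtract rare trains of spikes from $T_k$. The spikes have a logarithmic profile, the device behind Menshov's examples for orthogonal series, so that they are tall but contribute little to the variance.

\emph{Construction.} For $i\ge1$ let $\lambda_i=2^{12^i}$ and $a_i=\frac12f(2\lambda_i^5)$. Then $a_i\to0$. Also $\sum a_i=\infty$, because
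$$
 2a_i\ge f(\lambda_{i+1})\ge\frac1{\log12}\int_{\lambda_{i+1}}^{\lambda_{i+2}}\frac{f(x)}{x\log x}\,dx.
$$
Split the positive integers into consecutive finite groups $\Gamma_1,\Gamma_2,\ldots$ with $\sum_{i\in\Gamma_\nu}a_i\ge\nu$. Let $M_1\le M_2\le\cdots$ be large integers. For $i\in\Gamma_\nu$ and $M=M_\nu$, put
$$
 N_i=M\lambda_i,\qquad b_i=\sqrt M\lambda_i^3,\qquad
 \psi_i(k)=b_i\min\Big\{1,\frac{12}{\log M}\log^+\frac{M^{3/4}}{|k|}\Big\},
$$
with $\psi_i(0)=b_i$. This function equals $b_i$ for $|k|\le M^{2/3}$ and vanishes for $|k|\ge M^{3/4}$. Its increments are at most $12b_i/(M^{2/3}\log M)$ in size.

For $n\ge1$, treating $|k|<2n$ and $|k|\ge2n$ separately gives
$$
 \sum_k\big[\log(|k+n|\vee1)-\log(|k|\vee1)\big]^2\le Cn
$$
with an absolute constant $C$. So $\sum_k[\psi_i(k+n)-\psi_i(k)]^2\le144\,CnN_i\lambda_i^5/\log^2M$. We can therefore choose $M_\nu$ so large that, for all $i\in\Gamma_\nu$ and $n\ge1$,
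\begin{equation}\label{eq:choice}
 \lambda_i^6\le M,\quad|\psi_i(k+1)-\psi_i(k)|\le2^{-i},\quad\sum_k[\psi_i(k+n)-\psi_i(k)]^2\le2^{-i}nN_i .
\end{equation}
Note that $b_i\le M$, that $b_i^2=\lambda_i^5N_i\le N_{i+1}\lambda_{i+1}^{-1/2}$, and that $b_{i+1}/b_i\ge\lambda_i$.

Let $L_i\ge3b_{i+1}^2$ be a multiple of $N_i$. Cut the integers into cycles by a stationary renewal process whose cycle lengths are $L_i$ or $L_i+1$ with equal probability. Independently, declare each cycle active with probability $a_i$. In an active cycle, place centers at distances $N_i/2,3N_i/2,\ldots,L_i-N_i/2$ from its start. Let $\xi^{(i)}_k=\sum_z\psi_i(k-z)$, summed over the centers $z$. The summands have disjoint supports, each inside its own cycle. Take these processes independent of each other and of the signs, and set
$$
 \xi_k=\sum_i\xi_k^{(i)},\qquad X_k=\epsilon_k-\xi_k+\xi_{k-1},\qquad\text{so that}\quad S_k=T_k-\xi_k+\xi_0 .
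$$

Let $\pi_i(u)$, $u\ge1$, be the probability that $\xi^{(i)}$ does not vanish identically on $[-u,u]$. A given site is a center with probability at most $1/N_i$, and an interval of at most $L_i$ sites meets at most two cycles. Hence
\begin{gather}
 \pi_i(u)\le3u/N_i+2b_i^{-1/4},\label{eq:hit1}\\
 \pi_i(u)\le5\lambda_i^{-1/2}\ \text{ if }u\le b_{i-1}^2,\qquad \pi_i(u)\le2a_i\ \text{ if }u\le b_{i+1}^2.\label{eq:hit2}
\end{gather}
In particular, the sum defining $\xi_k$ almost surely has finitely many nonzero terms. By (\ref{eq:choice}), $|X_k|\le2$ and $EX_k=0$. Each $\xi^{(i)}$ is a function of a finite, irreducible, aperiodic Markov chain. Independent products and factors of mixing processes are mixing, so $X$ is mixing.

\emph{Proof of (i).} By independence, $ES_n^2=n+\sum_iE(\xi_n^{(i)}-\xi_0^{(i)})^2$. By (\ref{eq:choice}) and the disjointness of the supports, the $i$th term is at most $\min(2^{-i}n,b_i^2)$. So the sum is $o(n)$.

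Let $V(u)=\max_{|k|\le u}\xi_k$, and let $i=i(u)$ be the least index with $b_i^2\ge u$. By (\ref{eq:hit2}),
$$
 P[V(u)>2b_{i-2}]\le2a_{i-1}+2a_i+5\sum_{j>i}\lambda_j^{-1/2}\to0\qquad\text{as }u\to\infty.
$$
Since $b_{i-2}=o(b_{i-1})$ and $b_{i-1}<\sqrt u$, we get $\max_{|k|\le u}|S_k-T_k|\le V(u)=o_P(\sqrt u)$. The signs $\epsilon_1,\epsilon_2,\ldots$ are independent of $\F_0$, so Donsker's theorem gives (i).

\emph{Proof of (ii).} Let $x\ge2$ and $i=i(u)$. If $V(u)>x\sqrt u$, then some $\xi^{(j)}$ with $2b_j>x\sqrt u$ does not vanish identically on $[-u,u]$. Such a $j$ satisfies $j\ge i$, $b_j>x/2$ and $u<4b_j^2/x^2$. We sum $\pi_j(u)$ over these $j$ in three parts.
\begin{itemize}
\item If $\lambda_j^5\le x$, then $\pi_j(u)\le12\lambda_j^5/x^2+2b_j^{-1/4}$ by (\ref{eq:hit1}). These terms total $O(x^{-1/4})$.
\item If $\lambda_j^5>x$ and $j>i$, then $\pi_j(u)\le5\lambda_j^{-1/2}$. These terms total $O(x^{-1/10})$.
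\item If $\lambda_j^5>x$ and $j=i$, then $\pi_j(u)\le2a_i\le f(2x)$.
\end{itemize}
Kolmogorov's inequality for $T_k$ now gives $Q(2x)\le2/x^2+f(2x)+O(x^{-1/10})$.

\emph{Proof of (iii).} Let $M=M_\nu$ and $M^{3/2}\le n\le\nu M^{3/2}$. With probability at least $1-e^{-\nu}$, the origin lies in an active cycle for some $i\in\Gamma_\nu$. Take the least such $i$ and a nearest center $z$ of that process. Then $|z|\le N_i\le n$, and
$$
 n^{1/3}R_n\ge-S_z-z^2/n\ge\sqrt M\lambda_i^3-\sqrt M\lambda_i^2-|T_z|-\xi_0 .
$$
The pair $(i,z)$ is independent of the signs, so $T_z/\sqrt{M\lambda_i}$ is stochastically bounded. Since $\lambda_i\ge\nu$, it follows that $R_n\ge\lambda_i^3/(2\nu^{1/3})\ge\nu^2/2$ with probability tending to one as $\nu\to\infty$, uniformly over these $n$. The sample sizes $n$ for which $\lfloor n/2\rfloor$ lies in one of the intervals $[M_\nu^{3/2},\nu M_\nu^{3/2}]$ have upper density one. Proposition \ref{prop:nec}(ii) completes the proof.
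\end{proof}

Finally, under (\ref{eq:MW}) the conditional invariance principle holds almost surely \cite{CM}, and one might expect the same of the estimator. It does not. The reason is the failure of the ergodic theorem for moving windows \cite{AJ}.

\begin{ex}[The conditional laws need not converge almost surely]
Choose distinct primes $P_i$ with $\sum2P_i^{-1/10}<1$. Let $U_i$ be uniform modulo $P_i$, independent of each other and of the signs. Put $v_k=0$ if the residue of $k+U_i$ modulo $P_i$ is less than $P_i^{9/10}$ for some $i$, and $v_k=1$ otherwise. Then $X_k=\epsilon_kv_k$ is an ergodic sequence of bounded martingale differences with positive variance, and (\ref{eq:MW}) holds.

The sequence $v_k=|X_k|$ is a factor of a compact group rotation. It therefore has zero entropy and is determined by its past. Conditioning on $\F_0$ thus fixes $v$ and leaves $\epsilon_1,\epsilon_2,\ldots$ independent fair signs. For every large $i$ there is a $z_i\in[P_i,2P_i)$ such that $v_k=0$ for $|k-z_i|\le P_i^{9/10}/3$.

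Take $\phi(t)=t$, $n=2z_i$ and $t_n=\frac12$. Along these $n$, $\W_n$ vanishes on intervals that expand to $\R$. Kolmogorov's inequality on dyadic blocks then shows that $\sup_{s\in I_n\setminus\{0\}}|\W_n(s)|/s^2\to0$ in conditional probability. By Lemma \ref{lem:local}, $G\Z_n(s)\to s^2/2$ locally uniformly, and so $\Xi_n\to0$, in conditional probability. Almost surely, therefore, the conditional laws of $\Xi_n$ have a degenerate subsequential limit.
\end{ex}

\end{document}
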